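\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\II}{\mathrm{II}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\BRic}{BRic}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title[Area dilation and Ricci curvature]{Maps of small area dilation under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold of dimension $m\ge2$ and $N$ a complete manifold of dimension $n$ with
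$$\Ric_M\ge m-1,\qquad|\sec_N|\le1,\qquad\inj_N\ge1.$$
We prove that a map $f:M\to N$ is null-homotopic if its $2$-dilation is below a constant depending only on $m$ and $n$. Nothing is assumed about the sectional curvature or the volume of $M$, or about the Lipschitz constant of $f$. Smallness in $L^p$ for some $p>m/2$ suffices. The proof uses the mean curvature flow of auxiliary maps into hyperbolic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:M\to N$ be a smooth map between Riemannian manifolds, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the singular values of $df$. The largest factor by which $df$ stretches areas is
$$|\Lambda^2df|=\lambda_1\lambda_2 .$$
Its supremum is the \emph{$2$-dilation} of $f$, and $f$ is \emph{strictly area decreasing} if $|\Lambda^2df|<1$ everywhere. Such a map may stretch one direction arbitrarily, so its image need not be small. Nevertheless, Gromov \cite{gromov} proved that maps between unit spheres of dimension at least two are null-homotopic when their $2$-dilation is sufficiently small. Using mean curvature flow, Tsui and Wang \cite{tsui} showed that $2$-dilation less than $1$ is enough. By work of Guth \cite{guth}, there is no analogous theorem for the $3$-dilation.

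Much of the later work has aimed at weakening the hypothesis on the domain. Lee and Lee \cite{lee} treated closed manifolds with $\sec_M\ge\sigma\ge\sec_N$, where $\sigma>0$. Savas-Halilaj and Smoczyk \cite{ss1} relaxed this to
\begin{equation}\label{old}
\sec_M>-\sigma\quad\text{and}\quad\Ric_M\ge(m-1)\sigma\ge(m-1)\sec_N,
\end{equation}
and in \cite{ss2} they admitted non-compact targets for length decreasing maps. Further criteria are due to Assimos, Savas-Halilaj and Smoczyk \cite{ass}, Tsai, Tsui and Wang \cite{ttw}, and Lee, Tam and Wan \cite{ltw}. In dimensions $m\ge4$, all these results need more than a lower Ricci bound: they require a lower bound on the sectional, bi-Ricci or isotropic curvature of $M$. Lee and Wan \cite{leewan} use only the Ricci curvature of $M$, but their condition $\lambda_1^2+\lambda_2^2\le2$ bounds the Lipschitz constant.

For maps with small Lipschitz constant, a positive Ricci bound suffices by the theorem of Bonnet and Myers. We show that it also suffices for maps with small $2$-dilation, whatever the topology of the target. We write $\|\cdot\|_p$ for the $L^p$-norm with respect to the volume of $M$ normalized to $1$. Thus $\|\Lambda^2df\|_\infty$ is the $2$-dilation.

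\begin{thmA}
For $m\ge2$, $n\ge1$ and $m/2<p\le\infty$ there is a constant $\varepsilon=\varepsilon(m,n,p)>0$ with the following property. Let $M$ be a closed connected $m$-dimensional and $N$ a complete $n$-dimensional Riemannian manifold such that
$$\Ric_M\ge(m-1)\sigma,\qquad|\sec_N|\le\rho^{-2},\qquad\inj_N\ge\rho$$
for some $\sigma,\rho>0$. Then every smooth map $f:M\to N$ with
$$\|\Lambda^2df\|_p\le\varepsilon\,\sigma\rho^2$$
is homotopic to a constant map.
\end{thmA}

In particular, for every closed manifold $N$ there is one threshold that works for all $m$-dimensional domains with $\Ric_M\ge m-1$, however collapsed they are and however negative their sectional curvatures. The same proof gives a statement in which no target manifold appears.

\begin{thmB}
Let $M$, $\sigma$ and $p$ be as above and let $k\ge2$, $r>0$. If $f:M\to\R^k$ is smooth and $\|\Lambda^2df\|_p\le\varepsilon(m,k,p)\,\sigma r^2$, then $f$ is homotopic to a constant map inside the $r$-neighborhood of $f(M)$.
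\end{thmB}

The condition on $p$ cannot be relaxed to any $p<m/2$, as one sees by concentrating a degree one map $\Sph^m\to\Sph^m$ on a small ball. Our constant is not sharp, and we assume more about the local geometry of $N$ than \eqref{old} does. So Theorem A does not contain the sharp results quoted above. We do not decide whether the bound $\sec_N\le\rho^{-2}$ alone is enough.

The known methods do not apply here. The flow of the graph of $f$ need not preserve an area bound, since the bi-Ricci curvature enters the relevant evolution equation \cite{ass}. Gromov's argument sweeps out the domain by $2$-spheres of bounded area, and a Ricci bound provides no such spheres. For instance, the circle bundle over $\Sph^2\times\Sph^2$ with Euler class $(a,b)$, for coprime $a,b$, has a connection metric over the product of unit spheres with $\Ric\ge1/2$ (compare \cite{wz}). Every homotopically non-trivial $2$-sphere in it has area at least $4\pi(|a|+|b|)$.

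We proceed differently. After immersing $N$ in $\R^k$, we remove from $M$ the preimage $Z$ of the codimension two skeleton of a random grid. The area bound makes $Z$ small, and on $M\setminus Z$ the map has a monodromy with values in a free group. The key step, Proposition \ref{main}, shows that this monodromy is trivial on most short loops. To prove it we cut out a tube around $Z$, double what remains, and map the double to a very negatively curved surface. For this auxiliary map the mean curvature flow exists for all time by \cite{ass}. The Ricci curvature enters the evolution of the slope with \emph{bounded} coefficients. Therefore the negative curvature created by doubling is felt only through its integral, which is controlled by the size of $Z$. Finally, the Lov\'asz local lemma lets us assemble the information from different grids into one null-homotopy.

Several of these ideas have predecessors. Averaging over grids goes back to Federer and Fleming \cite{ff}. Lipschitz maps of rank one on simply connected domains factor through trees \cite{wy}; see \cite{ds} for a quantitative version under a Lipschitz bound. Our surfaces are smooth substitutes for trees, and the estimate is a relative of the Bochner formula for harmonic maps into trees \cite{gs,freidin}. The device of making the target surface very negatively curved appears in the corollaries of \cite{ass}.

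\section{Graphs}

\subsection{Basic facts}
After scaling we assume from now on that $\Ric_M\ge m-1$. Then $M$ has diameter at most $\pi$. We write $|E|$ for the volume of a set, $B(x,r)$ for an open ball, and $B_\delta(Z)$ for the open $\delta$-neighborhood of a set $Z$. Besides the Bishop--Gromov inequality, we use three standard consequences of $\Ric_M\ge0$. In them $B=B(x,r)$, and the constants depend only on $m$.

\begin{enumerate}[(F1)]
\item \cite[Theorem 3.1]{sc} There is $q>1$ such that every Lipschitz function $\xi$ with compact support in $B$ satisfies
$$\Big(\fint_B|\xi|^{2q}\Big)^{1/q}\le C\fint_B\big(r^2|\nabla\xi|^2+\xi^2\big).$$
\item \cite[Theorem 6.33]{cc} There is a smooth function $\varphi:M\to[0,1]$, supported in $B$ and equal to $1$ on $B(x,r/2)$, with $r|\nabla\varphi|+r^2|\Delta\varphi|\le C$. If $B=M$ we take $\varphi=1$.
\item \cite[Theorem 2.11]{cc} If $A_1,A_2\subset B$ and $\psi\ge0$, then
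$$\int_{A_1\times A_2}\int_{[y_1,y_2]}\psi\le Cr\big(|A_1|+|A_2|\big)\int_{B(x,2r)}\psi.$$
Here $[y_1,y_2]$ is the minimizing geodesic, which is unique for almost every pair.
\end{enumerate}

We also fix $\delta_M\in(0,1]$ such that $4\delta_M<\inj_M$ and such that every distance function $d$ from a point satisfies $|\nabla^2d|\le C(m)/d$ where $0<d\le\delta_M$. No constant in our final estimates will depend on $\delta_M$.

\subsection{Singular decomposition}\label{frames}
Let $D$ be a closed $m$-dimensional Riemannian manifold and $h:D\to Y$ a smooth map to a surface. Its graph $\Sigma\subset D\times Y$ has second fundamental form $A$ and mean curvature vector $H$. We identify $\Sigma$ with $D$ by the projection $\pi_D$. Integrals over $\Sigma$ and the symbols $\nabla^\Sigma$, $\Delta^\Sigma$ refer to the induced metric. Integrals over $D$ and the symbol $\nabla$ refer to the metric of $D$.

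At a given point, choose orthonormal bases $\{\alpha_i\}$ of $TD$ and $\{\beta_1,\beta_2\}$ of $TY$ with
$$dh(\alpha_1)=\lambda\beta_1,\qquad dh(\alpha_2)=\mu\beta_2,\qquad dh(\alpha_i)=0\quad(i\ge3),$$
where $\lambda\ge\mu\ge0$. Then
$$e_1=\frac{\alpha_1+\lambda\beta_1}{\sqrt{1+\lambda^2}},\qquad e_2=\frac{\alpha_2+\mu\beta_2}{\sqrt{1+\mu^2}},\qquad e_i=\alpha_i\quad(i\ge3)$$
is an orthonormal tangent frame of $\Sigma$, and
$$\xi_1=\frac{\beta_1-\lambda\alpha_1}{\sqrt{1+\lambda^2}},\qquad\xi_2=\frac{\beta_2-\mu\alpha_2}{\sqrt{1+\mu^2}}$$
is an orthonormal normal frame. Put
$$a=\frac{\lambda^2}{1+\lambda^2},\qquad b=\frac{\mu^2}{1+\mu^2},\qquad w=\sqrt{(1-a)(1-b)}.$$
The smooth function $w\in(0,1]$ is the Jacobian of $\pi_D$, so that $\int_\Sigma\zeta w=\int_D\zeta$ for every function $\zeta$. Since $w\ge w^2\ge1-a-b$, we have
\begin{equation}\label{ab}
1-w\le a+b\le2.
\end{equation}
Where $w\ge1/4$ we have $\lambda<4$, and hence
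\begin{equation}\label{equiv}
\tfrac14|\nabla\zeta|\le|\nabla^\Sigma\zeta|\le|\nabla\zeta|.
\end{equation}
Finally, $\Delta^\Sigma\zeta=\sum_i\nabla^2\zeta(d\pi_De_i,d\pi_De_i)+d\zeta(d\pi_DH)$ for smooth $\zeta$. Therefore
\begin{equation}\label{lap}
|\Delta^\Sigma\zeta|\le m|\nabla^2\zeta|+|H||\nabla\zeta|
\end{equation}
at every point, however steep the graph is.

\subsection{Doubles}
The manifolds $D$ that we use are doubles of domains in $M$.

\begin{lemma}\label{double}
Let $\Omega\subset M$ be a compact domain whose boundary is smooth, with second fundamental form $\II$. Let $D$ be the double of $\Omega$, and let $T_\tau\subset D$ be the double of the closed $\tau$-collar of $\partial\Omega$. For small $\tau>0$ there are a metric on $D$ and a smooth $1$-Lipschitz map $\varpi:D\to\Omega$ with the following properties.
\begin{enumerate}[\rm(a)]
\item Outside $T_\tau$, the map $\varpi$ is the natural two-sheeted projection and is a local isometry. Moreover $|T_\tau|\to0$ as $\tau\to0$.
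\item $\Ric_D\ge m-1-e$, where the function $e\ge0$ vanishes outside $T_\tau$. For every continuous $\psi\ge0$ on $M$,
$$\limsup_{\tau\to0}\int_D(\psi\circ\varpi)\,e\le C(m)\int_{\partial\Omega}\psi\,|\II|.$$
\item For every smooth $\psi$ on $M$,
$$\limsup_{\tau\to0}\int_{T_\tau}|\nabla^2(\psi\circ\varpi)|\le2\int_{\partial\Omega}|\nabla\psi|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Near $\partial\Omega$ write the metric as $dt^2+g_t$, where $t\ge0$ is the distance to the boundary. On the double let $t$ take both signs. Fix a smooth, positive, even, convex function $\vartheta_1$ with $\vartheta_1(t)=|t|$ for $|t|\ge1$, and put $\vartheta(t)=\tau\vartheta_1(t/\tau)$. Then $|\vartheta'|\le1$, $0\le\vartheta''\le C/\tau$ and $\int\vartheta''=2$. On $T_\tau$ we use the metric $dt^2+g_{\vartheta(t)}$ and set $\varpi(y,t)=(y,\vartheta(t))$. This gives (a).

The Christoffel symbols of this metric are bounded independently of $\tau$. The same holds for all terms of the curvature tensor except the one containing $\vartheta''$. That term has norm at most $C(m)\vartheta''(|\II|+O(\tau))$. Hence we may take $e=C(m)\vartheta''|\II|+C_\Omega$ on $T_\tau$, where $C_\Omega$ does not depend on $\tau$. Similarly,
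$$\nabla^2(\psi\circ\varpi)=\vartheta''\,(\partial_t\psi)\circ\varpi\;dt^2+O(1).$$
Integration over $T_\tau$ gives (b) and (c).
\end{proof}

\section{Evolution equations}

For orthonormal vectors $\alpha_1,\alpha_2$, the bi-Ricci curvature is
$$\BRic(\alpha_1,\alpha_2)=\Ric(\alpha_1,\alpha_1)+\Ric(\alpha_2,\alpha_2)-\sec(\alpha_1\wedge\alpha_2).$$
We need the following existence theorem.

\begin{theorem}[{\cite[Theorem A(a)]{ass}}]\label{exist}
Let $D$ be a closed Riemannian manifold of dimension at least two, and let $Y$ be a closed surface with $\BRic_D\ge\sup\sec_Y$. If $h_0:D\to Y$ is strictly area decreasing, then the mean curvature flow of its graph exists for all $t\ge0$ and consists of graphs of strictly area decreasing maps $h_t$.
\end{theorem}

In the notation of Section \ref{frames}, set
$$\mathcal R=a\Ric_D(\alpha_1,\alpha_1)+b\Ric_D(\alpha_2,\alpha_2).$$
If the target is negatively curved enough, no other curvature of $D$ affects the slope.

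\begin{lemma}\label{evol}
In Theorem \ref{exist}, suppose that $Y$ has constant curvature $-\kappa^2$ with $\kappa^2\ge\max\sec_D$. Then, along the flow in the normal direction,
$$\partial_tw-\Delta^\Sigma w\ge w\,\mathcal R.$$
\end{lemma}

\begin{proof}
Locally $w$ is the value on $e_1,\dots,e_m$ of the parallel form obtained by pulling back the volume form of $D$. Its evolution is given by Wang's formula \cite[Proposition 3.1]{wang}. In the frames of Section \ref{frames}, with $A^s_{ij}=\langle A(e_i,e_j),\xi_s\rangle$, the formula reads
$$\partial_tw-\Delta^\Sigma w=w(\mathcal Q+\mathcal K).$$
The quadratic term is
$$\mathcal Q=|A|^2-2\lambda\mu\sum_j\big(A^1_{1j}A^2_{2j}-A^2_{1j}A^1_{2j}\big)\ge(1-\lambda\mu)|A|^2\ge0.$$
Writing $K_{ij}=\sec_D(\alpha_i\wedge\alpha_j)$, the curvature term is
\begin{align*}
\mathcal K&=a\Big\{(1-b)K_{12}+\sum_{j\ge3}K_{1j}+b\kappa^2\Big\}
+b\Big\{(1-a)K_{12}+\sum_{j\ge3}K_{2j}+a\kappa^2\Big\}\\
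&=\mathcal R+2ab\,(\kappa^2-K_{12})\ge\mathcal R.\qedhere
\end{align*}
\end{proof}

The next lemma contains all that we need from the flow. It has no curvature hypothesis.

\begin{lemma}\label{aux}
Let $D$ be a closed Riemannian manifold of dimension $m\ge2$. Let $F$ be a continuous map from $D$ to a finite wedge of circles $\Gamma$, and let $\tau>0$. Then there are a closed surface $Y$ and a smooth map $h:D\to Y$ whose graph has the following properties.
\begin{enumerate}[\rm(a)]
\item If $\gamma$ is a closed curve in $\{w>1/4\}\subset D$ of length at most $100$, then $F\circ\gamma$ is null-homotopic.
\item $\int_D|H|^2\le\tau$.
\item For every Lipschitz function $\zeta\ge0$ on $D$,
$$\int_\Sigma\langle\nabla^\Sigma\zeta,\nabla^\Sigma w\rangle\ge\int_D\Big\{\zeta\big(\mathcal R-|H|^2\big)-|H||\nabla\zeta|\Big\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $\kappa^2\ge\max\sec_D$ and $-\kappa^2\le\min\BRic_D$. Surface groups are residually finite, so there are closed hyperbolic surfaces of arbitrarily large injectivity radius. By scaling one of them we obtain a closed surface $Y$ of curvature $-\kappa^2$ with $\inj_Y\ge200$.

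The group $\pi_1(Y)$ contains free groups of every finite rank. Hence there is a $\pi_1$-injective map $c:\Gamma\to Y$, which we take to be smooth on each circle and constant near the vertex. After a small homotopy, $F$ is smooth except over a small neighborhood of the vertex. Then $h_0=c\circ F$ is smooth and has rank at most one. In particular it is strictly area decreasing, and Theorem \ref{exist} applies on each component of $D$.

The volume of the evolving graph is positive and has derivative $-\int_\Sigma|H|^2$. So there is a time $t$ at which $\int_\Sigma|H|^2\le\tau$. We put $h=h_t$, and (b) follows from $w\le1$.

If $\gamma$ is as in (a), then $h\circ\gamma$ has length less than $400$ and is therefore contractible in $Y$. Since $h$ is homotopic to $c\circ F$ and $c$ is $\pi_1$-injective, $F\circ\gamma$ is null-homotopic.

For (c) we may assume that $\zeta$ is smooth. We regard it as a time-independent function on $D\times Y$. The integral $\int_{\Sigma_t}\zeta w=\int_D\zeta$ does not depend on time. Differentiating it and using Lemma \ref{evol}, we find
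\begin{align*}
0&=\int_\Sigma\Big\{w\,d\zeta(d\pi_DH)+\zeta\,\partial_tw-\zeta w|H|^2\Big\}\\
&\ge\int_D\Big\{d\zeta(d\pi_DH)+\zeta\big(\mathcal R-|H|^2\big)\Big\}-\int_\Sigma\langle\nabla^\Sigma\zeta,\nabla^\Sigma w\rangle.\qedhere
\end{align*}
\end{proof}

\section{The main estimate}

Fix $\beta\in(0,1]$. In this section $C$ denotes constants that depend only on $m$ and $\beta$. Put
$$r_j=2^{3-j},\qquad B_j(o)=B(o,r_j),$$
so that $B_j(o)=M$ for $j\le1$. Let $J$ be any integer with $\delta:=r_J\le\delta_M$. For a closed set $Z\subset M$ and a point $o\in M$ define
$$G_o=\sum_{j=0}^J2^{\beta j}r_j^2\,\frac{\mathbf 1_{B_j(o)}}{|B_j(o)|},\qquad P_Z(o)=\delta^{-2}\int_{B_\delta(Z)}G_o .$$
The number $P_Z(o)$ measures the codimension two content of $Z$ on all scales around $o$.

\begin{proposition}\label{main}
There is $\theta_0=\theta_0(m,\beta)>0$ with the following property. Let $Z\subset M$ be closed. Let $F$ be a continuous map from $M\setminus Z$ to a space that has the homotopy type of a connected graph. Suppose that $o,o'\in M$ and $0<\theta\le\theta_0$ satisfy
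$$P_Z(o)+P_Z(o')\le\theta.$$
Then there is a Lipschitz function $\eta:M\to[0,1]$, equal to $1$ on $Z$, such that:
\begin{enumerate}[\rm(a)]
\item $F$ maps every closed curve in $\{\eta<1\}$ of length at most $100$ to a null-homotopic loop;
\item for $0\le j\le J$, and for both $B_j=B_j(o)$ and $B_j=B_j(o')$,
$$\fint_{B_j}\big(\eta^2+r_j^2|\nabla\eta|^2\big)\le C\theta\,2^{-\beta j}.$$
\end{enumerate}
\end{proposition}

\subsection{Construction of $\eta$}
Let $\{y_i\}$ be a maximal $\delta/4$-separated subset of $Z$. Fix a smooth function $\chi_0:\R\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$, and set
$$\chi=1-\prod_i\big(1-\chi_0(d(\cdot,y_i)/\delta)\big).$$
The balls $B(y_i,\delta)$ have bounded overlap. Hence $\chi=1$ on $Z$, $\chi=0$ outside $B_\delta(Z)$, and
$$\delta|\nabla\chi|+\delta^2|\nabla^2\chi|\le C.$$

A regular level set of $\chi$ satisfies $|\II|\le|\nabla^2\chi|/|\nabla\chi|$. With $G=G_o+G_{o'}$, the coarea formula gives
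$$\int_{1/2}^1\int_{\{\chi=s\}}G\,\big(|\II|+\delta^{-1}\big)\,ds\le\int_MG\,\big(|\nabla^2\chi|+\delta^{-1}|\nabla\chi|\big)\le C\theta.$$
Choose a regular value $s\in(1/2,1)$ for which the inner integral is at most $C\theta$, and put $\Omega=\{\chi\le s\}\subset M\setminus Z$. The measure
$$\nu(E)=\delta^{-2}|E\cap B_\delta(Z)|+\int_{E\cap\partial\Omega}\big(|\II|+\delta^{-1}\big)$$
then satisfies $\int G\,d\nu\le C\theta$. So for the balls around either center,
\begin{equation}\label{nu}
r_j^2\,\nu(B_j)\le C\theta\,2^{-\beta j}|B_j|,\qquad0\le j\le J.
\end{equation}

Take $\tau$ so small that the closed $\tau$-collar of $\partial\Omega$ lies in $\{\chi>1/2\}$, and let $\varpi:D\to\Omega$ be as in Lemma \ref{double}. Over a neighborhood of $\{\chi\le1/2\}$, the map $\varpi$ has two isometric sections $\jmath_\pm$. Since $D$ is compact, $F\circ\varpi$ factors up to homotopy through a finite wedge of circles. We apply Lemma \ref{aux} to the resulting map, with the same $\tau$. By \eqref{ab} and Lemma \ref{double}(b),
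\begin{equation}\label{R}
\mathcal R\ge(a+b)(m-1-e)\ge(m-1)(1-w)-2e.
\end{equation}

On $D$ put $u=\min\{1-w,3/4\}$. On $M$ put
$$\hat u=\begin{cases}\max\{\tfrac32\chi,\;u\circ\jmath_+,\;u\circ\jmath_-\}&\text{where }\chi\le1/2,\\[2pt]3/4&\text{where }\chi\ge1/2,\end{cases}
\qquad\quad\eta=(4\hat u-2)_+ .$$
The function $\hat u$ is Lipschitz and takes values in $[0,3/4]$. It satisfies $u\le\hat u\circ\varpi$ outside $T_\tau$, and $\eta=1$ on $Z$.

If a closed curve $\gamma$ lies in $\{\eta<1\}$, then $\chi<1/2$ along $\gamma$, and $\jmath_+\circ\gamma$ lies in $\{w>1/4\}$. So assertion (a) of the proposition follows from Lemma \ref{aux}(a).

It remains to prove (b) for small $\tau$. We fix once and for all the finitely many cut-off functions (F2) of the balls $B_j(o)$ and $B_j(o')$. Below, $o(1)$ stands for errors that tend to zero with $\tau$, uniformly in the map $h$.

\subsection{Integral estimates}
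Positivity of the Ricci curvature gives smallness on the largest scale.

\begin{lemma}\label{global}
$\displaystyle\int_M\hat u^2\le C\nu(M)+o(1)$.
\end{lemma}

\begin{proof}
Take $\zeta=1$ in Lemma \ref{aux}(c). By \eqref{R} and Lemma \ref{double}(b),
$$(m-1)\int_D(1-w)\le\int_D\big(2e+|H|^2\big)\le C\nu(M)+o(1).$$
Moreover $\int_M\hat u^2\le\int_Du+|B_\delta(Z)|$, and $|B_\delta(Z)|\le\nu(M)$.
\end{proof}

The next lemma localizes this estimate. The difficulty is the steep part of the graph, whose volume we do not control. There we integrate by parts a second time, which brings us back to the volume of $D$.

\begin{lemma}\label{cacc}
Let $B$ be one of the balls $B_j(o)$, $B_j(o')$, where $0\le j\le J$. Let $r$ be its radius and $\varphi$ its cut-off function. For $0\le\ell\le1/4$, the function $\hat v=(\hat u-\ell)_+$ satisfies
$$\int_M\varphi^4|\nabla\hat v|^2\le Cr^{-2}\int_B\hat v^2+C\nu(B)+o(1).$$
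\end{lemma}

\begin{proof}
\emph{Step 1: an inequality on $D$.} We write $\varphi$ also for $\varphi\circ\varpi$, and we put $\Phi=\varphi^4$ and $v=(u-\ell)_+$ on $D$. Almost everywhere,
$$\nabla v=-\mathbf 1_{\{1/4<w<1-\ell\}}\nabla w.$$
Lemma \ref{aux}(c) with $\zeta=\Phi v$, together with \eqref{R}, gives
\begin{equation}\label{first}
\int_\Sigma\Phi|\nabla^\Sigma v|^2\le\int_\Sigma v\langle\nabla^\Sigma\Phi,\nabla^\Sigma w\rangle+\int_D\Big\{\Phi\big(2e+|H|^2\big)+|H||\nabla(\Phi v)|\Big\}.
\end{equation}
By \eqref{equiv}, the left hand side is at least $\frac1{16}\int_D\Phi|\nabla v|^2$.

To estimate the first term on the right, define
$$\eta_0(s)=\min\{1,(2-4s)_+\},\qquad\Psi(s)=\big(\tfrac34-\ell\big)\,s\,\eta_0(s)^2 .$$
Note that $\eta_0(w)=(4u-2)_+\le4v$. Where $w<1/4$ we have $\Psi'(w)=v$. Where $w>1/2$ we have $\Psi'(w)=0$. In between, $|\Psi'(w)|\le C$ and $v\ge1/4$. Thus $v-\Psi'(w)$ vanishes on $\{w<1/4\}$ and is bounded in absolute value by $Cv$. It follows that
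$$\int_\Sigma\big(v-\Psi'(w)\big)\langle\nabla^\Sigma\Phi,\nabla^\Sigma w\rangle\le C\int_Dv\,|\nabla\Phi||\nabla v|.$$
In the remaining part we integrate by parts. The factor $w$ in $\Psi(w)$ converts the volume of $\Sigma$ into that of $D$, so \eqref{lap} yields
\begin{align*}
\int_\Sigma\Psi'(w)\langle\nabla^\Sigma\Phi,\nabla^\Sigma w\rangle&=-\int_\Sigma\Psi(w)\,\Delta^\Sigma\Phi\\
&\le\int_D\eta_0(w)^2\big(m|\nabla^2\Phi|+|H||\nabla\Phi|\big).
\end{align*}
Insert both estimates in \eqref{first}. Since $|\nabla\Phi|\le Cr^{-1}\varphi^3$, Young's inequality gives
\begin{equation}\label{second}
\int_D\Phi|\nabla v|^2\le C\int_D\Big\{r^{-2}\varphi^2v^2+\eta_0(w)^2|\nabla^2\Phi|+\Phi e+|H|^2\Big\}.
\end{equation}

\emph{Step 2: back to $M$.} Set
$$E=\int_M\varphi^4|\nabla\hat v|^2,\qquad I=r^{-2}\int_B\hat v^2.$$
Almost everywhere on $\{\hat u>\ell\}$, the gradient of $\hat u$ is either zero or the gradient of a function that attains the maximum in its definition. Therefore
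$$E\le\int_D\Phi|\nabla v|^2+C\nu(B).$$

Consider the right hand side of \eqref{second}. The integral of $|H|^2$ is at most $\tau$. On $T_\tau$ we use $v,\eta_0\le1$ and Lemma \ref{double}. Since $r\ge\delta$, the first three terms contribute at most
$$C\int_{\partial\Omega}\big(|\nabla\varphi^4|+\varphi^4|\II|\big)+o(1)\le C\nu(B)+o(1).$$
Outside $T_\tau$, the map $\varpi$ is a two-sheeted local isometry, $e=0$, $v\le\hat v\circ\varpi$ and $\eta_0(w)\le\eta\circ\varpi$. Hence
\begin{equation}\label{third}
E\le CI+C\int_M\eta^2|\nabla^2\varphi^4|+C\nu(B)+o(1).
\end{equation}

\emph{Step 3: the Hessian of $\varphi$.} We have no pointwise bound for $\nabla^2\varphi$, so we use the Bochner formula on $M$ with the Lipschitz weight $\xi=\eta\varphi^2$:
\begin{align*}
\int_M\xi^2\big(|\nabla^2\varphi|^2+\Ric_M(\nabla\varphi,\nabla\varphi)\big)
&=\int_M\xi^2(\Delta\varphi)^2+2\int_M\xi\,\Delta\varphi\,\langle\nabla\varphi,\nabla\xi\rangle\\
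&\quad-2\int_M\xi\,\nabla^2\varphi(\nabla\varphi,\nabla\xi).
\end{align*}
We have $\eta\le4\hat v$, and $|\nabla\eta|\le4|\nabla\hat v|$ almost everywhere. With (F2) and $\Ric_M\ge0$ we obtain
$$\int_M\xi^2|\nabla^2\varphi|^2\le C\int_M\big(r^{-4}\xi^2+r^{-2}|\nabla\xi|^2\big)\le Cr^{-2}(I+E).$$
Since $|\nabla^2\varphi^4|\le4\varphi^3|\nabla^2\varphi|+12\varphi^2|\nabla\varphi|^2$, the Cauchy--Schwarz inequality gives
$$\int_M\eta^2|\nabla^2\varphi^4|\le CI+C\sqrt{I(I+E)}.$$
We insert this in \eqref{third} and absorb $E$ into the left hand side.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
We now fix $\tau$ so small that the errors in Lemmas \ref{global} and \ref{cacc} are at most $\theta\,2^{-\beta j}r_j^{-2}|B_j|$, for all $j\le J$ and both centers. The rest is a De Giorgi iteration. For one of the centers, let $\varphi_j$ be the cut-off function of $B_j$ and put
$$\ell_j=\tfrac14\big(1-2^{-\beta j/2}\big),\qquad\hat v_j=(\hat u-\ell_j)_+,\qquad X_j=\fint_{B_j}\hat v_j^2.$$
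By \eqref{nu} and the two lemmas, there is $C_0=C_0(m,\beta)\ge1$ with $X_0\le C_0\theta$, and
\begin{equation}\label{grad}
r_j^2\fint_{B_j}\varphi_j^4|\nabla\hat v_j|^2\le C\big(X_j+\theta\,2^{-\beta j}\big).
\end{equation}
The set $\{\hat u>\ell_{j+1}\}$ occupies a fraction of at most
$$(\ell_{j+1}-\ell_j)^{-2}X_j\le C\,2^{\beta j}X_j$$
of $B_j$. Apply (F1) to $\varphi_j^2\hat v_j$. With H\"older's inequality and volume doubling we get
$$X_{j+1}\le C\big(X_j+\theta\,2^{-\beta j}\big)\big(2^{\beta j}X_j\big)^{1-1/q}.$$
If $X_j\le C_0\theta\,2^{-\beta j}$, this gives
$$X_{j+1}\le C\,(C_0\theta)^{1-1/q}\,C_0\theta\,2^{-\beta(j+1)}.$$
We choose $\theta_0$ such that $C(C_0\theta_0)^{1-1/q}\le1$. By induction, $X_j\le C_0\theta\,2^{-\beta j}$ for all $j\le J$.

Recall that $\eta\le4\hat v_j$, that $|\nabla\eta|\le4|\nabla\hat v_j|$, and that $\varphi_j=1$ on $B_{j+1}$. Hence \eqref{grad} implies (b) for $1\le j\le J$. The case $j=0$ follows because $B_0=B_1$. \qed

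\section{Proof of the theorems}

Both theorems are consequences of the following statement.

\begin{proposition}\label{flat}
Let $k\ge2$ and $m/2<p\le\infty$. There is $\varepsilon=\varepsilon(m,k,p)>0$ with the following property. Let $\iota:X\to\R^k$ be a local diffeomorphism, let $f:M\to X$ be smooth, and put $\bar f=\iota\circ f$. Assume that for every $x\in M$ the map $\iota$ has a continuous section $s_x$ over $B(\bar f(x),2\sqrt k)$ with $s_x(\bar f(x))=f(x)$. If $\|\Lambda^2d\bar f\|_p\le\varepsilon$, then $f$ is null-homotopic in $X$.
\end{proposition}

In its proof we take $\beta=1-m/(2p)$, and $C$ denotes constants that depend only on $m$, $k$ and $p$.

\subsection{Grids}
A non-empty finite set $S\subset\R^k$ defines an arrangement of hyperplanes
$$\{y\in\R^k:y^\alpha=z^\alpha+l\},\qquad z\in S,\quad1\le\alpha\le k,\quad l\in\Z.$$
Let $K_S$ be the closed set of points that lie on two non-parallel hyperplanes of the arrangement. Put
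$$U_S=\R^k\setminus K_S,\qquad Z_S=\bar f^{-1}(K_S).$$
The set $U_S$ is the disjoint union of open boxes, whose sides are at most $1$, and of their open facets.

For $x\notin Z_S$ we define a convex open set $Q_S(x)$ as follows. If $\bar f(x)$ lies in a box, then $Q_S(x)$ is that box. If $\bar f(x)$ lies on a facet, then $Q_S(x)$ is the union of the facet and the two adjacent boxes. Set
$$V_S=\bigcup_{x\notin Z_S}s_x\big(Q_S(x)\big).$$
This is an open subset of $X$ that contains $f(M\setminus Z_S)$. If $S'\subset S$, then
\begin{equation}\label{mono}
Z_{S'}\subset Z_S,\qquad U_S\subset U_{S'},\qquad V_S\subset V_{S'},
\end{equation}
the last inclusion because $Q_S(x)\subset Q_{S'}(x)$.

\begin{lemma}\label{graphs}
The set $U_S$ and every component of $V_S$ have the homotopy type of a connected graph. A loop in $V_S$ is null-homotopic in $V_S$ if its image under $\iota$ is null-homotopic in $U_S$.
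\end{lemma}

\begin{proof}
Two sections of $\iota$ over convex open sets that agree at one point agree on the intersection of these sets. Thus $V_S$ is a disjoint union of lifted boxes and lifted facets, and each lifted facet comes with two adjacent lifted boxes. Moreover, distinct lifted facets adjacent to one lifted box project to distinct facets.

Join the center of each box to the centers of the adjacent facets, both in $U_S$ and in $V_S$. The boxes and the unions of two boxes with their common facet are contractible. So are their non-empty intersections, and so are the traces of all these sets on the graphs just defined. Hence the inclusions of the two graphs are homotopy equivalences. The map $\iota$ restricts to a locally injective map between the graphs, and such a map is injective on fundamental groups \cite{stallings}.
\end{proof}

The area bound is used only in the next lemma. Put $L=9^m$. We write $C_f$ for constants that may depend on $M$ and $\bar f$ but not on $\delta$.

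\begin{lemma}\label{random}
Let $S$ consist of at most $L$ independent points, uniformly distributed in $[0,1]^k$. Then for all $x\in M$ and $0<s\le4\delta_M$,
\begin{equation}\label{hit}
\PP\big(B(x,s)\cap Z_S\neq\emptyset\big)\le C\,|\Lambda^2d\bar f|(x)\,s^2+C_fs^3.
\end{equation}
Moreover, $\EE\,P_{Z_S}(x)\le C\|\Lambda^2d\bar f\|_p+C_f\delta$.
\end{lemma}

\begin{proof}
Fix coordinates $\alpha\neq\alpha'$. By Taylor's theorem, the projection of $\bar f(B(x,s))$ to the $(\alpha,\alpha')$-plane lies within distance $C_fs^2$ of a possibly degenerate ellipse. This ellipse has diameter at most $C_fs$ and area at most $\pi s^2|\Lambda^2d\bar f|(x)$. So the projection has area at most
$$\pi s^2|\Lambda^2d\bar f|(x)+C_fs^3.$$
For any two members $z,z'$ of $S$, equal or not, the pair $(z^\alpha,z'^{\alpha'})$ is uniformly distributed in the unit square. The probability that $(z^\alpha,z'^{\alpha'})+\Z^2$ meets the projection is therefore at most its area. Summing over $\alpha,\alpha',z,z'$ gives \eqref{hit}.

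By \eqref{hit} with $s=\delta$ and Fubini's theorem,
$$\EE\,P_{Z_S}(x)\le C\sum_{j=0}^J2^{(\beta-2)j}\fint_{B_j(x)}|\Lambda^2d\bar f|+C_f\delta.$$
Since $|M|\le2^{mj}|B_j(x)|$, the average over $B_j(x)$ is at most $2^{mj/p}\|\Lambda^2d\bar f\|_p$. The resulting series converges because $\beta-2+m/p=-\beta$.
\end{proof}

\subsection{Choice of grids and paths}
Fix a base point $o\in M$. Let $\{x_i\}$ be a maximal $\delta/2$-separated subset of $M$. The balls $O_i=B(x_i,\delta/2)$ cover $M$. We write $i\sim i'$ if $O_i\cap O_{i'}\ne\emptyset$; this includes the case $i=i'$. By the Bishop--Gromov inequality, each $i$ has at most $L$ such neighbors. Since $M$ is connected, at least one of them differs from $i$.

\begin{lemma}\label{choice}
If $\varepsilon=\varepsilon(m,k,p)$ is small enough and $J$ is large enough, there are points $z_i\in\R^k$ and paths $\gamma_i$ from $o$ to $x_i$ such that the following holds for every $i$, where $S_i=\{z_{i'}:i'\sim i\}$.
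\begin{enumerate}[\rm(a)]
\item The balls $B(o,4\delta)$ and $B(x_i,4\delta)$ are disjoint from $Z_{S_i}$.
\item For every $i'\sim i$ with $i'\ne i$, the loop
$$\omega_{ii'}=\gamma_i\cdot[x_i,x_{i'}]\cdot\gamma_{i'}^{-1}$$
avoids $Z_{S_i}$, and $\bar f\circ\omega_{ii'}$ is null-homotopic in $U_{S_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all of the following points independently and uniformly:
$$z_i\in[0,1]^k,\qquad y_{ij}\in B_j(x_i)\quad(1\le j\le J),\qquad o_{ij}\in B_j(o)\quad(2\le j\le J).$$
Let $\gamma_i$ be the path of minimizing geodesics through
$$o,\;o_{iJ},\;\dots,\;o_{i2},\;y_{i1},\;y_{i2},\;\dots,\;y_{iJ},\;x_i.$$
Let $\mathcal B_i$ be the event that (a) or (b) fails for the index $i$. It is measurable; for (b), note that being null-homotopic in $U_{S_i}$ is an open condition on the loop and on the points $z_{i'}$.

We claim that $\PP(\mathcal B_i)\le1/(4L^2)$. Let $0<\theta\le\theta_0$, and abbreviate $Z=Z_{S_i}$. By Lemma \ref{random} and Markov's inequality, condition (a) and the inequality
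$$P_Z(o)+P_Z(x_i)\le\theta$$
both hold outside an event of probability at most $(C\varepsilon+C_f\delta)/\theta$. Fix values of the points $z_{i'}$ for which both hold. Let $\eta$ be the function given by Proposition \ref{main} for $\bar f:M\setminus Z\to U_{S_i}$ and the centers $o$ and $x_i$. It does not depend on the vertices of the paths.

Fix $i'\sim i$ with $i'\neq i$. In the loop $\omega_{ii'}$, replace the part from $y_{iJ}$ to $y_{i'J}$ by $[y_{iJ},y_{i'J}]$, and the part from $o_{i'J}$ to $o_{iJ}$ by $[o_{i'J},o_{iJ}]$. These changes take place in the two balls of (a), which are contractible and disjoint from $Z$. It therefore suffices to verify (b) for the resulting closed polygon. Its length is at most
$$8\sum_{j\ge1}r_j+6\delta\le100.$$
By Proposition \ref{main}(a), condition (b) holds if the polygon avoids $\{\eta=1\}$.

We assign to each side of the polygon a level $j\in\{1,\dots,J\}$, namely the smaller of the second indices of its endpoints. There are at most four sides of each level. The endpoints of a side of level $j$ are independent. Each is uniformly distributed in a ball of radius $r_j$ or $r_{j+1}$, and both balls are contained in $B_{j-1}(c)$, where $c=o$ or $c=x_i$.

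If the side meets $\{\eta=1\}$, then the value of $\eta$ at its first endpoint plus the integral of $|\nabla\eta|$ along it is at least $1$. By (F3), volume doubling and Proposition \ref{main}(b), this has probability at most
$$C\fint_{B_{j-2}(c)}\big(\eta+r_j|\nabla\eta|\big)\le C\sqrt\theta\;2^{-\beta j/2}.$$
Summing over all sides and all $i'$, we arrive at
$$\PP(\mathcal B_i)\le C\sqrt\theta+(C\varepsilon+C_f\delta)/\theta.$$
The claim follows by choosing first $\theta$, then $\varepsilon$, and finally $\delta=r_J$. Only the last choice depends on $M$ and $f$.

The event $\mathcal B_i$ is determined by the random points whose first index is a neighbor of $i$. It is thus independent of the family of all events $\mathcal B_{i''}$ for which $i$ and $i''$ have no common neighbor. This family omits at most $L^2$ events. The Lov\'asz local lemma \cite{el} states that if each of finitely many events has probability at most $1/(4d)$ and is independent of the family of all but at most $d$ of the others, then with positive probability none of them occurs. Applying it with $d=L^2$ finishes the proof.
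\end{proof}

\subsection{Proof of Proposition \ref{flat}}
Fix points and paths as in Lemma \ref{choice}. For $x\in O_i$ put
$$\gamma_i^x=\gamma_i\cdot[x_i,x].$$
This path depends continuously on $x$ and avoids $Z_{S_i}$.

Triangulate $M$ so finely that every closed simplex $\Delta$ lies in some $O_i$. Define
$$I(\Delta)=\{i:\Delta\subset O_i\},\qquad S(\Delta)=\{z_i:i\in I(\Delta)\},\qquad V_\Delta=V_{S(\Delta)}.$$
If $\Delta'$ is a face of $\Delta$, then $I(\Delta)\subset I(\Delta')$. Hence $V_{\Delta'}\subset V_\Delta$ by \eqref{mono}.

Let $x\in\Delta$ and $i,i'\in I(\Delta)$. Since $S(\Delta)\subset S_i\cap S_{i'}$, the paths $f\circ\gamma_i^x$ and $f\circ\gamma_{i'}^x$ lie in $V_\Delta$. We claim that they are homotopic in $V_\Delta$ with fixed endpoints. Indeed, if $i\ne i'$, then by Lemma \ref{choice}(a) the loop $\gamma_i^x\cdot(\gamma_{i'}^x)^{-1}$ is homotopic to $\omega_{ii'}$ in $M\setminus Z_{S_i}$. Its image under $\bar f$ is therefore null-homotopic in $U_{S_i}\subset U_{S(\Delta)}$, and the claim follows from Lemma \ref{graphs}.

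By induction over the skeleta we now construct a map $\mathcal H:M\times[0,1]\to X$ with
$$\mathcal H(\cdot,0)=f(o),\qquad\mathcal H(\cdot,1)=f.$$
We require that for $x\in\Delta$ the path $\mathcal H(x,\cdot)$ lies in $V_\Delta$ and is homotopic there, with fixed endpoints, to $f\circ\gamma_i^x$ for $i\in I(\Delta)$. By the claim, this condition does not depend on $i$.

Suppose that $\mathcal H$ has been defined on $\partial\Delta\times[0,1]$; for a vertex nothing is assumed. The condition for the faces of $\Delta$ implies the condition for $\Delta$ at all $x\in\partial\Delta$. Let $\widetilde V$ be the universal cover of the component of $V_\Delta$ that contains $f(o)$, and fix a lift $\tilde o$ of $f(o)$. By Lemma \ref{graphs}, $\widetilde V$ is contractible.

Lift the paths $f\circ\gamma_i^x$, $x\in\Delta$, starting at $\tilde o$. Their endpoints define a continuous lift $\tilde f$ of $f|_\Delta$. For $x\in\partial\Delta$, the lift of $\mathcal H(x,\cdot)$ starting at $\tilde o$ also ends at $\tilde f(x)$. We thus have a continuous map
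$$\partial\big(\Delta\times[0,1]\big)\longrightarrow\widetilde V,$$
equal to $\tilde o$ on $\Delta\times\{0\}$ and to $\tilde f$ on $\Delta\times\{1\}$. It extends over $\Delta\times[0,1]$, and the projection of any extension to $V_\Delta$ satisfies our condition. This completes the induction. The map $\mathcal H$ is a null-homotopy of $f$. \qed

\subsection{Conclusion}
Theorem B follows at once. Scale $M$ so that $\sigma=1$, scale $\R^k$ by the factor $2\sqrt k/r$, and apply Proposition \ref{flat} to the inclusion of the neighborhood of $f(M)$ in $\R^k$.

For Theorem A we need an immersion of $N$ with uniform bounds. We obtain it by the coloring argument of Assouad \cite{assouad}.

\begin{lemma}\label{immersion}
Let $N$ be a complete $n$-manifold with $|\sec_N|\le1$ and $\inj_N\ge1$. There is a smooth map $\Theta:N\to\R^k$, with $k=k(n)\ge2$, such that for all $v\in TN$,
$$\tfrac1{10}|v|\le|d\Theta(v)|\le C(n)|v|\qquad\text{and}\qquad|\nabla d\Theta|\le C(n).$$
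\end{lemma}

\begin{proof}
Let $\{q_i\}$ be a maximal $\frac1{100}$-separated subset of $N$. By volume comparison, it can be colored with $k(n)$ colors so that points of the same color have distance greater than $2$. Fix a smooth function $\psi$ with $\psi(t)=t$ for $t\le1/16$ and $\psi(t)=0$ for $t\ge1/4$. Define the component of $\Theta$ belonging to a color as the sum of the functions
$$\psi_i=\psi\big(d(\cdot,q_i)^2\big)$$
over all $q_i$ of that color. These summands have disjoint supports, so the upper bounds follow from Hessian comparison.

Given a unit vector $v\in T_yN$, choose $q_i$ within distance $1/100$ of $\exp_y(v/10)$. By Rauch's theorem, $|\exp_y^{-1}q_i-v/10|\le1/50$. Hence
$$|d\Theta(v)|\ge|d\psi_i(v)|=2|\langle\exp_y^{-1}q_i,v\rangle|\ge\tfrac1{10}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem A]
Scale $M$ and $N$ so that $\sigma=\rho=1$. The immersion $\Theta$ of Lemma \ref{immersion} has second fundamental form bounded by $C(n)$. Hence there is $r=r(n)>0$ such that, on the bundle $X$ of normal vectors of length less than $2r$, the map
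$$\iota(y,\xi)=\Theta(y)+\xi$$
is a local diffeomorphism, and the projection $X\to N$ is $C(n)$-Lipschitz for the pulled back flat metric. The function $|\xi|$ is $1$-Lipschitz for this metric.

Since $N$ is complete, every straight segment of length less than $r$ that starts at $\Theta(y)$ lifts to a geodesic of $X$ starting at $(y,0)$. These lifts define a continuous section of $\iota$ over $B(\Theta(y),r)$.

Regard $f$ as a map into the zero section of $X$, and multiply $\iota$ by $2\sqrt k/r$. Then the sections required in Proposition \ref{flat} exist, and
$$|\Lambda^2d(\iota\circ f)|\le C(n)\,|\Lambda^2df|.$$
So $f$ is null-homotopic in $X$ if $\|\Lambda^2df\|_p$ is below a constant depending only on $m$, $n$ and $p$. Since $X$ retracts onto $N$, the map $f$ is null-homotopic in $N$.
\end{proof}

\begin{remark}
The sectional curvature of $M$ and the derivatives of $f$ enter the proof only through the choices of $\delta$, $\tau$, $\kappa$ and the time at which the flow is stopped. None of these affects $\varepsilon$. Strict positivity of the Ricci curvature is used only for the diameter bound and in Lemma \ref{global}.
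\end{remark}

\end{document}
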